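\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Eh}{\hat{\mathbb{E}}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\Ph}{\hat{\mathbb{P}}}
\newcommand{\Pt}{\tilde{\mathbb{P}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Kolmogorov's uniform limit theorem\\ under sublinear and convex expectations}
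\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We prove a robust limit theorem that requires no moment, consistency or nondegeneracy condition. Let $S_n$ be the sum of $n$ i.i.d.\ real random variables with an arbitrary tight distribution under a sublinear or convex expectation. We show that there is an explicit nonlinear L\'evy process $L$, of compound Poisson type with drift, such that
\[
\sup_{x\in\R}\big|\Ph(S_n\ge x)-\Pt(L_n\ge x)\big|\le C\Big(\frac{\log n}{n}\Big)^{1/6},
\]
where $\Ph$ and $\Pt$ are the upper probabilities and $C$ is an absolute constant. The bound holds for all nondecreasing test functions with values in $[0,1]$, and likewise for the other tail. This extends Kolmogorov's uniform limit theorem to model uncertainty. For symmetric uncertainty, one process approximates all half-space probabilities in every dimension. We also prove a Kolmogorov--Rogozin inequality under sublinear expectation, and we show that half-lines cannot be replaced by intervals, whichever sublinear L\'evy process is used.

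\medskip
\textbf{MSC-classification}. 60F05, 60E07, 60G51, 60G65, 60E15

\section{Introduction}

Let $S_n=X_1+\dots+X_n$ be a sum of i.i.d.\ random variables under a sublinear expectation $\Eh$. One may think of each step as having a law chosen from a set $\cP$, with knowledge of the earlier steps. Peng's central limit theorem \cite{P2019} identifies the limit of $S_n/\sqrt n$ under a second moment condition. Bayraktar and Munk \cite{BM} obtained $\alpha$-stable limits. Hu, Jiang, Liang and Peng \cite{HJLP} unified these results in a universal robust limit theorem. Under moment conditions and a consistency condition, their jointly normalized sums converge to a nonlinear L\'evy process with Gaussian, drift and $\alpha$-stable components.

This theory has since been extended to nonintegrable stable limits \cite{JL}, to convex expectations \cite{BK} and to dominated nonlinear expectations \cite{LH}. Rates of convergence are given in \cite{BJKL,HJL,Kr,Song}. These results have a common form. They fix a normalization, assume that the rescaled one-step operator approaches a generator, and usually test against Lipschitz or H\"older functions. Their error bounds depend on the distribution of $X_1$. They leave open whether nonlinear L\'evy processes describe robust sums in general, or only those in a domain of attraction.

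For ordinary probabilities this question was settled by Kolmogorov \cite{Ko}. The distribution function of $S_n$ is always within $Cn^{-1/5}$ of an infinitely divisible one, with an absolute constant $C$. This holds even when no normalization of $S_n$ has a nondegenerate limit. Le Cam \cite{LC} obtained the rate $n^{-1/3}$ with a shifted accompanying compound Poisson law, and Arak found the optimal rate $n^{-2/3}$ for general infinitely divisible approximations; see \cite{AZ}.

The aim of this article is to \emph{prove the uniform limit theorem under model uncertainty}. Theorem \ref{main} does so for every tight distribution, under sublinear and also convex expectations. It approximates each tail of $S_n$ by that of an accompanying nonlinear L\'evy process, uniformly over the threshold and over the distribution. The two tails may need different centering constants, because the uncertainty in the drift acts on them in opposite directions. Theorem \ref{both} gives approximations of both tails by one process. We know of no earlier distribution-free approximation of this kind under a nonlinear expectation.

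The classical proofs split the summands at a scale determined by their law, and then use the Berry--Esseen theorem and bounds on concentration functions. Under uncertainty the law of each step is chosen adaptively, so there is no single such scale. The concentration bounds also fail: an adapted choice of nondegenerate martingale steps can keep $S_n$ at one point with probability $n^{-\lambda}$, for arbitrarily small $\lambda>0$ \cite{GPZ}. The PDE methods are not available either, since there is no limiting equation.

Our proof compares different time horizons. The accompanying process makes a Poisson number of steps, so we need the distribution of $S_n$ to be insensitive to about $\sqrt n$ extra steps. We center a block of $j$ steps at a low quantile, which the block can be made to exceed with high probability. Then adding the block cannot lose much. A variance estimate shows that it cannot gain much either. The quantiles turn out to be nearly additive in $j$, so one centering constant serves for all block lengths. The variance estimate is a nonlinear counterpart of Zaitsev's bounds for successive convolutions (see \cite{AZ}), and is related in spirit to the Baillon--Bruck bound for averaged nonexpansive maps (see \cite{CSV}).

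The article is organized as follows. Section 2 defines the accompanying process. Section 3 states the main results and what remains open. Sections 4 and 5 contain the proofs. Section 6 gives examples that delimit the results.

\section{Preliminaries}

\subsection{Distributions and independent sums}

We use Peng's notions of distribution and independence \cite{Pbook}. Let $C_{b,Lip}(\R)$ be the space of bounded Lipschitz functions, and let $\|\cdot\|$ be the supremum norm.

\begin{definition}
A convex distribution is a monotone convex functional $\F$ on $C_{b,Lip}(\R)$ with $\F[0]=0$ and $\F[\varphi+b]=\F[\varphi]+b$ for $b\in\R$. It is sublinear if it is also positively homogeneous. It is tight if
\[
\eta(R):=\F\big[(|\cdot|-R)^+\wedge1\big]\to0\quad\text{as }R\to\infty .
\]
\end{definition}

Tightness only excludes mass at infinity. In the linear case, the tight distributions are exactly the probability measures.

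Throughout, $\{X_i\}_{i\ge1}$ is i.i.d.\ with a tight convex distribution $\F[\varphi]=\Eh[\varphi(X_1)]$. Each $X_{i+1}$ is independent from $(X_1,\dots,X_i)$, and therefore
\[
\Eh[\varphi(x+S_n)]=T^n\varphi(x),\qquad\text{where }T\varphi(x):=\F[\varphi(x+\cdot)].
\]
The operator $T$ is monotone and convex, and it commutes with translations and with the addition of constants. Hence $Tf-Tg\le\sup(f-g)$, and $T$ extends to the space $BUC(\R)$ of bounded uniformly continuous functions. It also preserves the class
\[
\M:=\{\varphi:\R\to[0,1]\ \text{Lipschitz and nondecreasing}\}.
\]
No bound is imposed on the Lipschitz constant. We write $\M^-$ for the corresponding class of nonincreasing functions, and set
\[
\Ph(S_n\ge x):=\inf\big\{\Eh[\varphi(S_n)]:\varphi\in\M,\ \varphi\ge\mathbf 1_{[x,\infty)}\big\}.
\]
For $\delta>0$, let $\chi_\delta\in\M$ equal $0$ on $(-\infty,\delta]$, equal $1$ on $[2\delta,\infty)$, and be affine in between.

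For $\varphi\in\M$, the value $\varphi(x+z)$ lies between $\varphi(x-R-1)-g(z)$ and $\varphi(x+R+1)+g(z)$, where $g=(|\cdot|-R)^+\wedge1$. Convexity gives $\F[-g]\ge-\F[g]$. Iterating, we get
\begin{equation}\label{tight}
\varphi(\cdot-j(R+1))-j\eta(R)\le T^j\varphi\le\varphi(\cdot+j(R+1))+j\eta(R).
\end{equation}

Suppose that $\F$ is sublinear. By (\ref{tight}) and its reflection, the distribution of $S_j$ is tight. Let $\cP_j$ be the set of probability measures $P$ with $\int\varphi\,dP\le T^j\varphi(0)$ for all $\varphi\in C_{b,Lip}(\R)$. By the Hahn--Banach, Daniell--Stone and Prokhorov theorems, $\cP_j$ is weakly compact and
\[
T^j\varphi(0)=\max_{P\in\cP_j}\int\varphi\,dP;
\]
see \cite[Chapter 1]{Pbook}. In this case $\Ph(S_n\ge x)=\max_{P\in\cP_n}P([x,\infty))$. We write $\cP=\cP_1$.

\subsection{The accompanying nonlinear L\'evy process}

For $c\in\R$, put $U\varphi:=(T\varphi)(\cdot-c)$. Since $U$ is Lipschitz on $BUC(\R)$, the equation $w'=Uw-w$, $w(0)=\varphi$, has a unique global solution $w(t)=V_t\varphi$. It satisfies
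\begin{equation}\label{duhamel}
V_t\varphi=e^{-t}\varphi+\int_0^te^{-s}\,UV_{t-s}\varphi\,ds .
\end{equation}

\begin{lemma}\label{comparison}
Let $w\in C^1([0,\infty);BUC(\R))$. If $w'\le Uw-w$ and $w(0)\le\varphi$, then $w(t)\le V_t\varphi$ for all $t$. The same holds with all inequalities reversed.
\end{lemma}

\begin{proof}
The function $z(t)=w(t)-V_t\varphi$ satisfies $z'+z\le\|z^+\|$ and $z(0)\le0$. Hence $e^t\|z^+(t)\|\le\int_0^te^s\|z^+(s)\|\,ds$, and Gronwall's lemma gives $z\le0$. The reverse case is identical.
\end{proof}

It follows that the semigroup $(V_t)$ is monotone and convex, commutes with translations and constants, and preserves $\M$. It is sublinear if $\F$ is. The usual backward iteration on cylinder functions (see \cite{DKN,HJLP}) therefore defines an expectation $\Et$ and a process $L^c$ with stationary independent increments such that
\[
\Et[\varphi(x+L^c_t)]=V_t\varphi(x+ct).
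\]
We call $L^c$ the \emph{accompanying nonlinear L\'evy process with center $c$}, and define $\Pt$ from $\Et$ as above. In the sublinear case it is a finite activity process of the type studied in \cite{HP,NN}. Its equation is the PIDE
\begin{equation}\label{pide}
\partial_tu(t,x)-\sup_{P\in\cP}\Big\{\int_\R\big(u(t,x+z-c)-u(t,x)\big)P(dz)+c\,\partial_xu(t,x)\Big\}=0 .
\end{equation}
Note that
\begin{equation}\label{values}
\Eh[\varphi(x+S_n)]=U^n\varphi(x+nc),\qquad\Et[\varphi(x+L_n^c)]=V_n\varphi(x+nc).
\end{equation}
The same definitions apply in $\R^d$. By uniqueness of the flow, $\langle e,L^0\rangle$ is then the accompanying process with center $0$ of the variables $\langle e,X_i\rangle$.

\subsection{The classical uniform limit theorem}

In the linear case, $L_t^c=ct+\sum_{i\le N_t}(X_i-c)$, where $N$ is an independent Poisson process of rate one. We recall the classical result for comparison only.

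\begin{theorem}[\cite{LC,IP}]\label{classical}
For every probability distribution of $X_1$ and every $n$, there is $c\in\R$ such that the distribution functions of $S_n$ and $L_n^c$ differ by at most $Cn^{-1/3}$, with $C$ absolute. The exponent $1/3$ cannot be improved for this approximation.
\end{theorem}

\section{Main results}

Write $\eps_n=(\log n/n)^{1/6}$. The letter $C$ denotes absolute constants.

\begin{theorem}\label{main}
For every tight convex distribution $\F$ and every $n\ge2$, there are $c^+,c^-\in\R$ such that
\begin{align}
\sup_{\varphi\in\M}\big|\Eh[\varphi(S_n)]-\Et[\varphi(L_n^{c^+})]\big|&\le C\eps_n,\label{upper}\\
\sup_{\varphi\in\M^-}\big|\Eh[\varphi(S_n)]-\Et[\varphi(L_n^{c^-})]\big|&\le C\eps_n.\label{lower}
\end{align}
In particular, $\sup_x|\Ph(S_n\ge x)-\Pt(L_n^{c^+}\ge x)|\le C\eps_n$.
\end{theorem}

The center is explicit. For large $n$ we take $c^+=a/k$, where $k\sim6\sqrt{n\log n}$ and $a$ is the supremum of the levels that $S_k$ exceeds with upper probability at least $1-(k/n)^{1/3}$. The center $c^-$ is obtained by reflection.

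The proof, given in Section 4, has three steps.

\textbf{(i)} For each $j\le k$ we find a shift $a_j$ such that $T^{r+j}\varphi$ is uniformly close to $T^r\varphi(\cdot+a_j)$ for all $r\ge n/2$.

\textbf{(ii)} We show that $a_j$ can be replaced by $jc^+$.

\textbf{(iii)} We compare the deterministic clock with the Poisson clock. Convexity gives one inequality. For the other, we fill the unknown remaining time with blocks of decreasing length.

\medskip
Since the bound is uniform in $\F$, it applies to arrays that are neither infinitesimal nor tight as a family.

\begin{corollary}\label{arrays}
For each $n$, let $\Sigma_n$ be a sum of $n$ i.i.d.\ variables with an arbitrary tight convex distribution $\F_n$, and let $L^{(n)}$ be the process in (\ref{upper}). For any sequence $\varphi_n\in\M$, the numbers $\Eh[\varphi_n(\Sigma_n)]$ converge if and only if the numbers $\Et[\varphi_n(L^{(n)}_n)]$ converge, and the limits agree.
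\end{corollary}

\begin{remark}
Take summands of the form $\langle e_1,X_i\rangle/\sqrt n+\langle e_2,Y_i\rangle/n+\langle e_3,Z_i\rangle/n^{1/\alpha}$, with $(X_i,Y_i,Z_i)$ as in \cite{HJLP}. Then Theorem \ref{main} describes both tails of the sum by PIDEs of the form (\ref{pide}), with an explicit error and without the assumptions (A1)--(A3) of that paper. The theorem of \cite{HJLP} gives a different kind of information under those assumptions, namely a joint limit for all bounded Lipschitz test functions. Proposition \ref{intervals} shows that a uniform approximation for all such functions is impossible.
\end{remark}

The next result is a sublinear form of the Kolmogorov--Rogozin inequality \cite{Ro}. It bounds the increments of the upper distribution function. The upper probability of an interval obeys no such bound, by \cite{GPZ}.

\begin{theorem}\label{KR}
Let $\F$ be tight and sublinear. For $h>0$, let
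\[
Q(h)=\sup_{P\in\cP}\sup_{z\in\R}P\big((z-h,z+h)\big),
\]
and suppose that $Q(h)<1$. Then, for $n\ge1$ and $\varphi\in\M$,
\[
\Eh[\varphi(S_n)]-\Eh[\varphi(S_n-h)]\le\frac{2}{\sqrt{n(1-Q(h))}}.
\]
\end{theorem}

We use it to approximate both tails by one process. Let $D_n$ be the infimum of the lengths of closed intervals $I$ with $P(I)\ge3/4$ for all $P\in\cP_n$. This measures the spread of $S_n$.

\begin{theorem}\label{both}
Let $\F$ be tight and sublinear, and let $n\ge2$.
\begin{description}
\item[(i)] The process $L=L^{c^-}$ satisfies (\ref{lower}). With $h=C\eps_nD_n$, it also satisfies
\[
\Eh[\varphi(S_n-h)]-C\eps_n\le\Et[\varphi(L_n)]\le\Eh[\varphi(S_n+h)]+C\eps_n,\qquad\varphi\in\M .
\]
If $c^+\le c^-$, one can take $h=0$.
\item[(ii)] If every $P\in\cP$ is symmetric, then (\ref{upper}) and (\ref{lower}) hold with both centers equal to $0$. Consequently, for every tight family of symmetric laws on $\R^d$,
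\[
\sup_{e\in\R^d}\sup_{x\in\R}\big|\Ph(\langle e,S_n\rangle\ge x)-\Pt(\langle e,L_n^0\rangle\ge x)\big|\le C\eps_n ,
\]
with $C$ independent of $d$.
\end{description}
\end{theorem}

\begin{remark}
We do not claim that the exponent $1/6$ is optimal. By Theorem \ref{classical}, the best exponent in Theorem \ref{main} is at most $1/3$. We also leave open whether some other sublinear L\'evy process always achieves $h=0$ in Theorem \ref{both}(i). Summands that are not identically distributed are not treated here.
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{The gain from one additional step}

The following estimate is the basis of the proof. Its hypothesis says, in the sublinear case, that every admissible law gives mass at least $q$ to $(-\infty,0]$.

\begin{lemma}\label{gain}
Let $\mathbb G$ be a convex distribution, and let $S\varphi(x)=\mathbb G[\varphi(x+\cdot)]$. Suppose that $q\in(0,1]$ and that $\mathbb G[\chi_\delta]\le1-q$ for all $\delta>0$. Then
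\[
S^{m+1}\varphi-S^m\varphi\le\sqrt{\frac{2}{qm}},\qquad\varphi\in\M,\ m\ge1 .
\]
\end{lemma}

\begin{proof}
Put $v_m=S^m\varphi\in\M$ and $g_m=v_{m+1}-v_m$. Let $\Psi(v)=2-v-v^2$, which takes values in $[0,2]$ on $[0,1]$.

Fix $m\ge0$ and $x\in\R$. By the Hahn--Banach theorem, there are a linear functional $\Lambda$ on $C_{b,Lip}(\R)$ and a number $\beta$ such that $\mathbb G[f]\ge\Lambda f-\beta$ for all $f$, with equality at $f=v_{m+1}(x+\cdot)$. Taking $f=0$ gives $\beta\ge0$. Since $\mathbb G$ is monotone and commutes with constants, $\Lambda$ is positive and $\Lambda1=1$. Write $\Lambda_xf=\Lambda[f(x+\cdot)]$. Then
\[
\mu:=\Lambda_xv_{m+1}=v_{m+2}(x)+\beta,\qquad\Lambda_xv_m\le v_{m+1}(x)+\beta,
\]
and so
\begin{equation}\label{prop}
g_{m+1}(x)\le\Lambda_xg_m .
\end{equation}

Let $\gamma=g_{m+1}(x)^+\le1$, and let $\kappa$ be the Lipschitz constant of $\varphi$. For $z\le2\delta$, monotonicity gives $\mu-v_{m+1}(x+z)\ge g_{m+1}(x)-2\kappa\delta$. Therefore, for all $z$,
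\[
\big(\mu-v_{m+1}(x+z)\big)^2\ge\big((\gamma-2\kappa\delta)^+\big)^2\big(1-\chi_\delta(z)\big).
\]
Moreover $\Lambda[1-\chi_\delta]\ge1-\mathbb G[\chi_\delta]-\beta\ge q-\beta$. Applying $\Lambda$ and letting $\delta\to0$, we find
\[
\Lambda_x(v_{m+1}^2)-\mu^2\ge(q-\beta)\gamma^2 .
\]
Since $\Psi'\le-1$ on $[0,\infty)$, we have $\Psi(\mu)\le\Psi(v_{m+2}(x))-\beta$. Hence
\begin{equation}\label{var}
\Lambda_x\Psi(v_{m+1})\le\Psi(v_{m+2}(x))-\beta-(q-\beta)\gamma^2\le\Psi(v_{m+2}(x))-q\gamma^2 .
\end{equation}

For $A>0$, we claim that
\begin{equation}\label{induction}
m\,g_m\le A\Psi(v_{m+1})+\frac{m}{4qA}\quad\text{on }\R .
\end{equation}
This is clear for $m=0$. If it holds for $m$, then (\ref{prop}) and (\ref{var}) give
\[
m\,g_{m+1}(x)\le A\Psi(v_{m+2}(x))-qA\gamma^2+\frac{m}{4qA}.
\]
Adding the inequality $g_{m+1}(x)\le\gamma\le qA\gamma^2+1/(4qA)$ proves (\ref{induction}) for $m+1$. Thus $g_m\le2A/m+1/(4qA)$, and it remains to minimize over $A$.
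\end{proof}

\subsection{The choice of the center}

Set $\rho(K)=\lceil3\sqrt{K\log n}\,\rceil$, and define
\[
K_0=n,\qquad K_{i+1}=2\rho(K_i)+1\quad(i=0,1,2),\qquad k=K_1,\qquad\ell=K_3+\rho(K_3).
\]
Put $q_j=(j/n)^{1/3}$ and $q=q_k$. Then $k\sim6\sqrt{n\log n}$, $q\le C\eps_n$, and $\ell=O(n^{1/8}(\log n)^{7/8})$. So, for $n$ larger than an absolute constant,
\begin{equation}\label{param}
\log n\le K_3\le\ell\le K_2\le k\le\frac n8,\qquad\frac2n\le q\le\frac1{16},\qquad\ell q_1\le q .
\end{equation}
We assume (\ref{param}) from now on. For the remaining $n$, Theorems \ref{main} and \ref{both} hold trivially after enlarging $C$.

For $1\le j\le k$, define the quantile
\[
a_j=\sup\big\{a:\ T^j\psi(0)\ge1-q_j\text{ for some }\psi\in\M\text{ vanishing on }(-\infty,a]\big\}.
\]
It is finite by (\ref{tight}). We set $c^+=a_k/k$.

\begin{lemma}\label{lag}
For $\varphi\in\M$, $1\le j\le k$ and integers $r\ge n/2$,
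\begin{gather}
T^j\varphi\ge\varphi(\cdot+a_j)-q_j,\label{hold}\\
\big\|T^{r+j}\varphi-T^r\varphi(\cdot+a_j)\big\|\le3q_j .\label{shift}
\end{gather}
\end{lemma}

\begin{proof}
Let $a<a_j$, and take $\psi$ as in the definition of $a_j$. For all $x$ and $z$ we have $\varphi(x+z)\ge\varphi(x+a)-1+\psi(z)$. Hence $T^j\varphi(x)\ge\varphi(x+a)-q_j$, and (\ref{hold}) follows as $a\uparrow a_j$. Applying (\ref{hold}) to $T^r\varphi$ gives the lower bound in (\ref{shift}).

For the upper bound, let $\mathbb G[f]=\Eh[f(S_j-a_j)]$. The function $\chi_\delta(\cdot-a_j)$ vanishes on $(-\infty,a_j+\delta]$, so $\mathbb G[\chi_\delta]<1-q_j$. Apply Lemma \ref{gain} to $T^{r-mj}\varphi$, with $m=\lfloor r/j\rfloor\ge n/(4j)$. After a translation, it gives
\[
T^{r+j}\varphi-T^r\varphi(\cdot+a_j)\le\sqrt{\frac{8j}{q_jn}}=\sqrt8\,q_j .
\]
\end{proof}

We measure shifts by their effect on long sums. Let
\[
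\omega(h)=\sup\big\{\|T^r\varphi(\cdot+h)-T^r\varphi\|:\ \varphi\in\M,\ r\ge n/2\big\}.
\]
The function $\omega$ is even and subadditive. It is nondecreasing in $|h|$, because $T^r\varphi$ is monotone.

\begin{lemma}\label{linear}
Let $B=\max_{1\le j\le k}|a_j-jc^+|$. Then $\omega(B)\le27q$ and $\omega(\ell(a_1-c^+))\le33q$. Moreover, for $\varphi\in\M$, $r\ge n/2$ and $0\le j\le k$,
\begin{equation}\label{speed}
\big\|T^{r+j}\varphi-T^r\varphi(\cdot+jc^+)\big\|\le30q .
\end{equation}
\end{lemma}

\begin{proof}
Let $i,j\ge1$ and $i+j\le k$. By (\ref{shift}), $T^{r+i+j}\varphi$ is within $6q$ of $T^r\varphi(\cdot+a_i+a_j)$ and within $3q$ of $T^r\varphi(\cdot+a_{i+j})$. Therefore
\[
H:=\max_{i+j\le k}|a_{i+j}-a_i-a_j|\quad\text{satisfies}\quad\omega(H)\le9q .
\]

We now use a finite form of Hyers' argument for approximately additive maps \cite{Hy}. Put $e_j=a_j-jc^+$, so that $e_k=0$ and $|e_{i+j}-e_i-e_j|\le H$. If $2i\le k$, then $2|e_i|\le|e_{2i}|+H\le B+H$. If $k/2<j<k$, then $|e_j|\le|e_{k-j}|+H\le(B+H)/2+H$. Thus $B\le(B+3H)/2$, that is, $B\le3H$. So $\omega(B)\le27q$, and (\ref{speed}) follows from (\ref{shift}).

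Finally, $T^{r+\ell}\varphi$ is within $3\ell q_1\le3q$ of $T^r\varphi(\cdot+\ell a_1)$, by $\ell$ applications of (\ref{shift}) with $j=1$. By (\ref{speed}) it is also within $30q$ of $T^r\varphi(\cdot+\ell c^+)$. This gives the remaining bound.
\end{proof}

\subsection{Comparison with the Poisson clock}

Let $N_t$ be a classical Poisson process of rate one. Write $\pi_j(t)=\Pr(N_t=j)$, and let $0=\Gamma_0<\Gamma_1<\cdots$ be its arrival times. Bernstein's inequality gives, for $K\ge\log n$ and $t,j\le K$,
\begin{equation}\label{bernstein}
\Pr(|N_t-t|>\rho(K))\le\frac2n\le q,\qquad\Pr(|\Gamma_j-j|>\rho(K))\le\frac2n\le q .
\end{equation}
Indeed, each one-sided deviation exceeds $\sqrt{2K\log n}+\log n$ with probability at most $1/n$.

In this subsection the center $c$ in the definition of $U$ and $V_t$ is arbitrary.

\begin{lemma}\label{clock}
Let $\varphi,\psi\in\M$ and $\delta\ge0$. Suppose that $V_s\varphi\ge\psi-\delta$ for all $s\in[0,K]$. Then, for all $t\ge0$ and $j\ge0$,
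\[
V_t\varphi\ge U^j\psi-\delta-p_j(t),\qquad\text{where }p_j(t)=\Pr\big(t-\Gamma_j\notin[0,K]\big).
\]
\end{lemma}

\begin{proof}
For $j=0$, this is the hypothesis when $t\le K$, and it follows from $V_t\varphi\ge0$ when $t>K$. Assume it for $j$. By (\ref{duhamel}), and since $\varphi\ge0$ and $U^{j+1}\psi\le1$,
\begin{align*}
V_t\varphi&\ge\int_0^te^{-s}\big(U^{j+1}\psi-\delta-p_j(t-s)\big)\,ds\\
&\ge U^{j+1}\psi-\delta-e^{-t}-\int_0^te^{-s}p_j(t-s)\,ds .
\end{align*}
Conditioning on the first arrival shows that the last two terms equal $-p_{j+1}(t)$.
\end{proof}

\begin{proposition}\label{transfer}
Let $c\in\R$ and $\Delta=k|c-c^+|$. For every $\varphi\in\M$,
\[
U^n\varphi(\cdot-4\Delta)-124q\le V_n\varphi\le U^n\varphi(\cdot+4\Delta)+124q .
\]
\end{proposition}

\begin{proof}
For $0\le j\le k$, $r\ge n/2$ and $\varphi\in\M$, the bounds (\ref{hold}) and (\ref{speed}) give
\begin{gather}
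U^j\varphi\ge\varphi(\cdot-B-\Delta)-q,\label{holdU}\\
U^r\varphi(\cdot-\Delta)-30q\le U^{r+j}\varphi\le U^r\varphi(\cdot+\Delta)+30q .\label{speedU}
\end{gather}

Step 1. \emph{The upper bound.} Let $w(t)=\sum_j\pi_j(t)U^j\varphi$. By convexity and continuity of $U$,
\[
w'=\sum_j\pi_j(t)U^{j+1}\varphi-w\ge Uw-w .
\]
Lemma \ref{comparison} gives $V_n\varphi\le w(n)$. If $|j-n|\le\rho(n)$, then (\ref{speedU}) gives $U^j\varphi\le U^n\varphi(\cdot+\Delta)+30q$. By (\ref{bernstein}), the other indices have total weight at most $q$. Hence
\[
V_n\varphi\le U^n\varphi(\cdot+\Delta)+31q .
\]

Step 2. \emph{The lower bound for short times.} Put $b=|a_1-c|$. By (\ref{hold}), $U\psi\ge\psi(\cdot-b)-q_1$ for every $\psi\in\M$. Let
\[
w(t)=\sum_j\pi_j(t)\varphi(\cdot-jb)-tq_1 .
\]
Since $w(t)+tq_1\in\M$, we have $w'=w(\cdot-b)-w-q_1\le Uw-w$. So $V_t\varphi\ge w(t)$. For $t\le K_3$, we have $\Pr(N_t>\ell)\le q$ and $tq_1\le q$. Therefore
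\begin{equation}\label{base}
V_t\varphi\ge\varphi(\cdot-\ell b)-2q,\qquad0\le t\le K_3 .
\end{equation}

Step 3. \emph{The lower bound for longer times.} For $i\in\{0,1,2\}$ and $0\le t\le K_i$, set $j=(\lfloor t\rfloor-\rho(K_i))^+$. We claim that
\begin{equation}\label{window}
\Pr\big(t-\Gamma_j\notin[0,K_{i+1}]\big)\le q .
\end{equation}
If $j=0$, then $t<\rho(K_i)+1\le K_{i+1}$. If $j\ge1$, then $\rho(K_i)\le t-j<\rho(K_i)+1$, and (\ref{bernstein}) applies. This proves the claim.

Apply Lemma \ref{clock} to (\ref{base}), using (\ref{window}) with $i=2$ and then (\ref{holdU}). This gives
\[
V_t\varphi\ge\varphi(\cdot-\ell b-B-\Delta)-4q,\qquad0\le t\le K_2 .
\]
Repeating the argument with $i=1$ gives
\[
V_t\varphi\ge\varphi(\cdot-\ell b-2B-2\Delta)-6q,\qquad0\le t\le K_1 .
\]
A last application, with $i=0$, $t=n$ and $j=n-\rho(n)\ge n/2$, gives
\[
V_n\varphi\ge U^j\varphi(\cdot-\ell b-2B-2\Delta)-7q .
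\]
Now $\ell b\le\ell|a_1-c^+|+\Delta$, and Lemma \ref{linear} gives $\omega(\ell|a_1-c^+|+2B)\le87q$. Together with (\ref{speedU}), this yields
\[
V_n\varphi\ge U^j\varphi(\cdot-3\Delta)-94q\ge U^n\varphi(\cdot-4\Delta)-124q .
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c=c^+$ in Proposition \ref{transfer}, so that $\Delta=0$. Then (\ref{values}) gives (\ref{upper}).

Let $\check a_k$ be the quantile $a_k$ of the variables $-X_i$, and set $a_k^-=-\check a_k$ and $c^-=a_k^-/k$. The accompanying process of $-X_i$ with center $-c$ is $-L^c$. So (\ref{lower}) is (\ref{upper}) applied to $-X_i$. The last assertion follows by taking the infimum over $\varphi\ge\mathbf 1_{[x,\infty)}$.
\end{proof}

\section{Proofs of Theorems \ref{KR} and \ref{both}}

In this section $\F$ is tight and sublinear. Fix $\varphi\in\M$ and write $v_r=T^r\varphi$.

\subsection{An optimal chain and the concentration inequality}

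The set $\cP$ is weakly compact, and $(y,P)\mapsto\int v_r(y+z)P(dz)$ is continuous. By the measurable maximum theorem, we can choose a maximizer $P_{r,y}\in\cP$ that is Borel in $y$. Given $x$, let $(\xi_t)_{t=0}^n$ be the classical Markov chain with $\xi_0=x$ whose increment $\xi_{t+1}-\xi_t$ has conditional law $P_{n-t-1,\xi_t}$. For $h>0$, put
\begin{equation}\label{chain}
M_t=v_{n-t}(\xi_t),\qquad M_t'=v_{n-t}(\xi_t-h),\qquad G_t=M_t-M_t' .
\end{equation}
Then $M$ is a martingale and $M'$ is a supermartingale, both with values in $[0,1]$. Hence $G$ is a nonnegative submartingale, and $G_0=v_n(x)-v_n(x-h)$. We write $E_t$ and $\mathrm{Var}_t$ for the conditional expectation and variance given $\xi_0,\dots,\xi_t$.

\medskip
\begin{proof}[Proof of Theorem \ref{KR}]
If $Y$ is a supermartingale with values in $[0,1]$, then
\[
E_t(1-Y_{t+1})^2\ge(1-Y_t)^2+\mathrm{Var}_t(Y_{t+1}).
\]
Consequently $\sum_tE\,\mathrm{Var}_t(Y_{t+1})\le1$.

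Condition on the chain up to time $t$. Let $Z,Z'$ be independent copies of the next position $\xi_{t+1}$, and put $v=v_{n-t-1}$. Since $v$ is nondecreasing,
\[
v(Z)-v(Z-h)\le
\begin{cases}
v(Z)-v(Z')&\text{if }Z'\le Z-h,\\
v(Z'-h)-v(Z-h)&\text{if }Z'\ge Z+h .
\end{cases}
\]
Given $Z$, one of these cases occurs with probability at least $1-Q(h)$. Squaring and taking expectations gives
\[
(1-Q(h))\,E_tG_{t+1}^2\le2\,\mathrm{Var}_t(M_{t+1})+2\,\mathrm{Var}_t(M'_{t+1}).
\]
Sum over $t<n$ and use $EG_{t+1}^2\ge G_0^2$. We obtain $n(1-Q(h))G_0^2\le4$, which for $x=0$ is the assertion.
\end{proof}

\subsection{One process for both tails}

Write $a=a_k=kc^+$ and $a^-=a_k^-=kc^-$. By Proposition \ref{transfer} and (\ref{values}), for every center $c$,
\begin{equation}\label{sandwich}
v_n(-4\Delta)-124q\le\Et[\varphi(L_n^c)]\le v_n(4\Delta)+124q,\qquad\Delta=|kc-a| .
\end{equation}

\begin{lemma}\label{gap}
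If $a<a^-$, then $\|v_n-v_n(\cdot-h)\|\le3q$ for $h=(a^--a)/2$. If $a>a^-$, then $a-a^-\le16qD_n$.
\end{lemma}

\begin{proof}
Suppose that $a<a^-$. By the definition of the quantiles, every $P\in\cP_k$ satisfies $P((-\infty,a])\ge q$ and $P([a^-,\infty))\ge q$. An open interval of length $2h$ misses one of these half-lines. So the distribution of $S_k$ has $Q(h)\le1-q$. Apply Theorem \ref{KR} to this distribution, with $m=\lfloor n/k\rfloor\ge n/(2k)$ summands, and to the translates of $T^{n-mk}\varphi$. The resulting bound is $2/\sqrt{qm}\le\sqrt8\,q$.

Suppose that $a>a^-$. Let $m=\lfloor1/(8q)\rfloor\ge1/(16q)$ and $r=n-mk$. Since $k=nq^3$, we have $r\ge1$. Iterating (\ref{hold}) and its reflection gives
\[
T^n\psi(0)\ge T^r\psi(ma)-\tfrac18\quad(\psi\in\M),\qquad T^n\psi(0)\ge T^r\psi(ma^-)-\tfrac18\quad(\psi\in\M^-).
\]
Let $I=[y,y+D]$ have probability at least $3/4$ under every member of $\cP_n$. Let $W$ have any law in $\cP_r$. The two inequalities imply
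\[
\Pr(W+ma>y+D)\le\tfrac38,\qquad\Pr(W+ma^-<y)\le\tfrac38 .
\]
So some real $w$ satisfies $w+ma\le y+D$ and $w+ma^-\ge y$. Therefore $m(a-a^-)\le D$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{both}(i)]
Use (\ref{sandwich}) with $c=c^-$, so that $\Delta=|a-a^-|$. If $a\le a^-$, Lemma \ref{gap} shows that a shift by $4\Delta$ changes $v_n$ by at most $24q$. If $a>a^-$, it shows that $4\Delta\le64qD_n$.
\end{proof}

\subsection{Symmetric uncertainty}

\begin{proof}[Proof of Theorem \ref{both}(ii)]
By symmetry, $a^-=-a$, and it suffices to consider $\varphi\in\M$. In view of (\ref{sandwich}) with $c=0$, we only need
\begin{equation}\label{symgoal}
\|v_n-v_n(\cdot-|a|)\|\le63q .
\end{equation}
For $a=0$ this is trivial, and for $a<0$ it follows from Lemma \ref{gap}. Let $a>0$, and consider (\ref{chain}) with $h=a$.

Let $t$ be a multiple of $2k$ with $t+2k\le n/2$. There are at least $n/(8k)$ such times. Define
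\[
\sigma=\min\{s>t:|\xi_s-\xi_t|\ge a\}\wedge(t+2k).
\]
Let $\theta(y)=0$ for $y\le-a$, and $\theta(y)=\min\{1,\frac34+\frac y{4a}\}$ for $y>-a$. For $|y|<a$ and $z\in\R$,
\[
\theta(y+z)+\theta(y-z)\le2\theta(y).
\]
Indeed, if $y-|z|\le-a$, the left side is at most $1$ while $\theta(y)>1/2$. Otherwise, we use the concavity of $\theta$ on $(-a,\infty)$. The increments of $\xi$ are conditionally symmetric, so $\theta(\xi_{s\wedge\sigma}-\xi_t)$, $s\ge t$, is a supermartingale starting from $3/4$. Hence the event $\{\xi_\sigma<\xi_t+a\}$ has conditional probability at least $1/4$.

On this event there are two cases. If $\xi_\sigma\le\xi_t-a$, then two applications of (\ref{speed}) and the inequality $c^+>0$ give
\[
M_\sigma\le v_{n-\sigma}(\xi_t-a)\le v_{n-t}(\xi_t-a)+60q .
\]
Otherwise $\sigma=t+2k$, and two applications of (\ref{hold}) give
\[
M_\sigma\le v_{n-t-2k}(\xi_t+a)\le v_{n-t}(\xi_t-a)+2q .
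\]
In both cases $M_t-M_\sigma\ge G_t-60q$. By optional stopping and Jensen's inequality for the submartingale $G$,
\[
E(M_{t+2k}-M_t)^2\ge E(M_\sigma-M_t)^2\ge\tfrac14\big((G_0-60q)^+\big)^2 .
\]
The left sides sum to at most $\mathrm{Var}(M_n)\le1/4$. Therefore $G_0\le60q+\sqrt{8k/n}\le63q$. Since $x$ was arbitrary, (\ref{symgoal}) follows.

For the statement in $\R^d$, apply the one-dimensional result to the variables $\langle e,X_i\rangle$.
\end{proof}

\section{Examples}

\begin{example}\label{two}
Let $\F[\varphi]=\max\{\varphi(0),\varphi(1)\}$. Then $\Eh[\varphi(S_n)]=\max_{0\le j\le n}\varphi(j)$. On $\M$, the variable $L_n^c$ has the classical law of $cn+(1-c)N_n$. On $\M^-$, it has the law of $c(n-N_n)$. So, for large $n$, (\ref{upper}) forces $c^+=1$ and (\ref{lower}) forces $c^-=0$. Two centers are therefore needed in Theorem \ref{main}.
\end{example}

The same distribution shows that monotonicity of the test function is essential, even if the approximating process is chosen freely.

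\begin{proposition}\label{intervals}
Let $\F$ be as in Example \ref{two}, and let $n\ge1$. Let $L$ be any process with $L_0=0$, stationary independent increments and tight marginals under a sublinear expectation $\Et$. Then there is a Lipschitz function $\varphi:\R\to[0,1]$, either monotone or unimodal, such that
\[
\big|\Eh[\varphi(S_n)]-\Et[\varphi(L_n)]\big|\ge\tfrac17 .
\]
\end{proposition}

\begin{proof}
Suppose not, and put $\eps=1/7$. Let
\[
f_t(x)=\sup\{\Et[\psi(L_t)]:\psi\in\M,\ \psi=0\text{ on }(-\infty,x]\}=\lim_{\delta\downarrow0}\Et[\chi_\delta(L_t-x)].
\]
Our assumption gives $f_n(x)\ge1-\eps$ for $x<n$, and $f_n(n)\le\eps$.

Both $\Et[\,\cdot\,]$ and $-\Et[-\,\cdot\,]$ are multiplicative on products of nonnegative functions of successive increments. Applying this to translates of $\chi_\delta$ and of $1-\chi_\delta$, we obtain
\begin{align}
f_{s+t}(x+y)&\ge f_s(x)f_t(y),\label{m1}\\
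1-f_{s+t}(z)&\ge(1-f_s(x))(1-f_t(y))\qquad\text{for }z>x+y .\label{m2}
\end{align}

For $0<t<n$, let $m_t=\sup\{x:f_t(x)\ge1/2\}$, which is finite by tightness. Take $s=n-t$. Then (\ref{m1}) gives $f_t(y)\le2\eps$ for $y>n-m_{n-t}$, and (\ref{m2}) gives $f_t(y)\ge1-2\eps$ for $y<n-m_{n-t}$. Thus $m_t+m_{n-t}=n$, and $f_t$ drops from at least $1-2\eps$ to at most $2\eps$ at $m_t$. Since $(1-2\eps)^2>1/2$, the same two inequalities give $m_{s+t}=m_s+m_t$ for $s+t<n$. It follows that $m_{1/2}=1/2$.

Taking the difference of two ramp functions, we find a Lipschitz function $\psi_1:\R\to[0,1]$, supported in $[3/8,5/8]$, with $\Et[\psi_1(L_{1/2})]\ge1-4\eps$. The same argument applies to $-L$, for which the drop at time $n$ is at $0$. It gives a function $\psi_2$, supported in $[-1/8,1/8]$, with $\Et[\psi_2(L_{n-1/2})]\ge1-4\eps$.

Let $\varphi$ be unimodal, equal to $1$ on $[1/4,3/4]$ and equal to $0$ outside $(0,1)$. Then $\varphi(x+y)\ge\psi_1(x)\psi_2(y)$, and so $\Et[\varphi(L_n)]\ge(1-4\eps)^2=9/49>\eps$. But $\Eh[\varphi(S_n)]=0$, a contradiction.
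\end{proof}

\begin{example}
The estimate (\ref{shift}), on which our proof rests, fails without convexity. For $n\ge2$, let
\[
\F[\varphi]=\max\Big\{\varphi(0),\ \min\Big\{\varphi(1),\ \frac{\varphi(n+2)+\varphi(-n-2)}2\Big\}\Big\}.
\]
This functional is monotone, positively homogeneous and tight, and it commutes with constants. Let $\varphi\in\M$ rise affinely from $0$ to $1$ on $[-1/2,0]$. By induction,
\[
T^j\varphi=\max\big\{\varphi,\ \min\{\varphi(\cdot+j),\tfrac12\}\big\},\qquad0\le j\le n .
\]
This function has two steps of height $1/2$ and width $1/4$. One stays at rest and the other moves with speed one. Hence $\|T^n\varphi-T^{n-1}\varphi(\cdot+a)\|\ge1/2$ for every $a\in\R$. By Lemma \ref{lag}, convexity rules out such steps moving at different speeds.
\end{example}

\end{document}
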